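\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}

\title{Totally unimodular matrices with one more row:\\ Hilbert bases and covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cones generated by the columns of a totally unimodular matrix to which an arbitrary integer row has been appended. In general they are not simplicial, and their determinants are unbounded. We locate their Hilbert bases and construct unimodular Hilbert covers, for every choice of the row, in four families. These include transportation problems and bounded systems of difference constraints.

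Total unimodularity alone is not sufficient. We show that the counterexample of Bruns and Gubeladze to Seb\H o's conjecture is the exceptional matrix $R_{10}$ of Seymour's decomposition theorem with one additional $0,\!1$ row. We leave open whether $R_{10}$ is the only obstruction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Beyond total unimodularity}

The columns of a totally unimodular matrix $A$ generate all the integer points of their cone. Indeed, for integer $b$ the vertices of $\{\lambda\geq\zero\colon A\lambda=b\}$ are integer~\cite{Schrijver}.

Chervet, Grappe, and Vall\'ee~\cite{CGV} studied what remains of this for totally equimodular matrices. They decomposed those of full row rank and determined the Hilbert bases of the associated simplicial cones. They also triangulated these cones, subject to a conjecture since proved by Choi and Vall\'ee~\cite{ChoiVallee}. Recognition in the full row rank case is due to Grappe and Vall\'ee~\cite{GrappeVallee}.

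We leave total unimodularity in another direction, by appending one unrestricted integer row $c$. The columns of $\left[\begin{smallmatrix}A\\ c\end{smallmatrix}\right]$ generate a cone that we call a \emph{lifted cone}. Its points are the pairs $(b,t)$ for which the problem
$$A\lambda=b,\qquad c\lambda=t,\qquad \lambda\geq\zero$$
is feasible. Flows and bipartite $b$-matchings of prescribed cost are of this form.

\paragraph{\textbf{Contributions.}}
When the columns of $A$ have no nonnegative dependence, we show that every Hilbert basis element of a lifted cone is either a column or a point between the two sides of a circuit of $A$. We then reduce the covering problem below to finding a suitable edge of a totally unimodular polytope.

\subsection{Hilbert covers of cones}

A pointed rational cone of dimension $d$ has the \emph{integer Carath\'eodory property} if each of its integer points is a nonnegative integer combination of at most $d$ Hilbert basis elements. This holds whenever the cone has a \emph{unimodular Hilbert cover}, that is, whenever it is a union of unimodular cones spanned by Hilbert basis elements.

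Cook, Fonlupt, and Schrijver~\cite{CFS} showed that $2d-1$ elements always suffice. Seb\H o~\cite{Sebo} lowered this to $2d-2$, constructed such covers for $d\leq3$, and conjectured that they always exist. Bruns and Gubeladze~\cite{BG} found a cone of dimension six without one. With Henk, Martin, and Weismantel~\cite{BGHMW}, they showed that it also lacks the integer Carath\'eodory property. Further examples are reported in~\cite{Bruns}.

On the positive side, the property holds for polyhedra described by totally unimodular matrices and for polymatroid base polytopes~\cite{GR}. It also holds for cones with small determinants~\cite{AHHKO,Kuhlmann} and for the simplicial cones of~\cite{CGV}. Oertel and Wengiel~\cite{OW} obtain unimodular covers of all cones by allowing generators outside the Hilbert basis.

\paragraph{\textbf{Contributions.}}
We prove that a lifted cone has a unimodular Hilbert cover, whatever the row $c$, in each of the following cases:
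\begin{itemize}
\item $A$ is the incidence matrix of a bipartite multigraph;
\item $A$ encodes difference constraints on bounded variables;
\item $A$ is a Lawrence lifting;
\item the columns of $A$ have a nonnegative dependence.
\end{itemize}
The first two families consist of network and co-network matrices, the two infinite classes in Seymour's decomposition theorem~\cite{Seymour}. For its remaining block, $R_{10}$, the statement is false: one $0,\!1$ row turns $R_{10}$ into the cone of~\cite{BG}. We have not seen this identification in the literature. It gives a short verification by hand of the counterexample.

The following consequence is an illustration. Here a \emph{$b$-matching} is a nonnegative integer weighting of the edges whose vertex degrees are exactly $b$.

\begin{corollary}\label{cor:matchings}
Let $G$ be a bipartite multigraph with integer edge costs. Suppose that, for every $b$, the costs of the $b$-matchings are consecutive integers. Then each of these costs is attained by a $b$-matching whose support contains at most one cycle.
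\end{corollary}

These results are partial. They do not treat all network matrices or all co-network matrices. They also do not settle Seb\H o's conjecture in dimensions four and five, nor the question of~\cite{CGV} about nonsimplicial cones generated by totally equimodular matrices.

\subsection{Outline}

Section~\ref{sec:def} fixes the notation. Sections~\ref{sec:hb} and~\ref{sec:covers} state the results with sketches of proofs. The complete proofs are in Sections~\ref{sec:proofs-hb} and~\ref{sec:proofs-covers}.

\section{Definitions and notation}\label{sec:def}

\subsection{Matrices, fibers, and circuits}

Throughout, $A\in\Z^{n\times E}$ is totally unimodular of rank $n$, with columns $a^e$ for $e\in E$. The row $c\in\Z^E$ lies outside the row space of $A$. The \emph{lifted columns} $\hat a^e=(a^e,c_e)\in\Z^{n+1}$ are assumed to be nonzero, and form the matrix $\hat A$. We write $\chi^S$ for the characteristic vector of a set $S$, and $c(S)=c\chi^S$.

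The \emph{fiber} of $b\in\R^n$ is
$$P(b)=\{\lambda\in\R^E\colon \lambda\geq\zero,\ A\lambda=b\},$$
and the \emph{cost} of $\lambda$ is $c\lambda$. The matrix $A$ is \emph{acyclic} if $P(\zero)=\{\zero\}$. In that case all fibers are bounded, and their vertices are integer when $b$ is integer.

A vector $b\in\cone(A)$ is \emph{generic} if it is not in the span of fewer than $n$ columns. For generic $b$, the support of every $\lambda\in P(b)$ has rank $n$, so the smallest face containing $\lambda$ has dimension $|\supp(\lambda)|-n$.

A \emph{circuit} is a nonzero $0,\!\pm1$ vector $g=\chi^{K^+}-\chi^{K^-}$ of $\ker A$ with minimal support. We choose its sign so that $q=cg\geq0$. If $A$ is acyclic, both $K^+$ and $K^-$ are nonempty. We set $b(g)=A\chi^{K^+}=A\chi^{K^-}$ and
$$u_j=\big(b(g),\,c(K^-)+j\big),\qquad j=0,\dots,q.$$
Thus $u_0=\sum_{e\in K^-}\hat a^e$ and $u_q=\sum_{e\in K^+}\hat a^e$. The points $u_1,\dots,u_{q-1}$ are the \emph{inner points} of $g$. The circuit is \emph{rigid} if $P(b(g))$ is the segment between $\chi^{K^-}$ and $\chi^{K^+}$.

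For generic $b$, the support of an edge of $P(b)$ has $n+1$ elements and contains exactly one circuit, up to sign. We call it the circuit of the edge; the edge is parallel to it.

\subsection{Cones, Hilbert bases, and covers}

The \emph{lifted cone} is $C=\cone(\hat a^e\colon e\in E)$. It has dimension $n+1$, and we always assume that it is pointed.

Its \emph{Hilbert basis} $\mathcal H(C)$ consists of the nonzero integer points of $C$ that are not sums of two such points. It is finite, generates $C\cap\Z^{n+1}$ by nonnegative integer combinations, and contains the primitive vector of each extreme ray~\cite{Schrijver}. A cone is \emph{unimodular} if it is generated by a basis of $\Z^{n+1}$.

A circuit is \emph{clean} if all its inner points belong to $\mathcal H(C)$. In particular, circuits with $q\leq1$ are clean.

\section{Hilbert bases of lifted cones}\label{sec:hb}

\subsection{Circuits and inner points}

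\begin{theorem}\label{thm:hb}
Let $A$ be acyclic.
\begin{enumerate}[label=\arabic*.]
\item Every element of $\mathcal H(C)$ is a lifted column or an inner point of a circuit.
\item Every rigid circuit is clean.
\end{enumerate}
\end{theorem}

\begin{proof}[Sketch]
A set of $n+1$ independent lifted columns contains one circuit of $A$. Subdividing its cone along the inner points of this circuit gives unimodular cones, which proves the first part. For the second, a decomposition of an inner point would produce a point of the fiber outside the segment.
\end{proof}

\subsection{A covering criterion}

Call $(b,t)\in C$ \emph{generic} if $b$ is generic and no vertex of $P(b)$ has cost $t$. An edge of $P(b)$ \emph{crosses} $t$ if one of its ends has cost less than $t$ and the other has cost greater than $t$.

\begin{lemma}\label{lem:criterion}
Let $A$ be acyclic, with all lifted columns in $\mathcal H(C)$. Suppose that, for every generic $(b,t)\in C$, some edge of $P(b)$ crosses $t$ and has a clean circuit. Then $C$ has a unimodular Hilbert cover.
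\end{lemma}

Crossing edges always exist, since the graph of $P(b)$ is connected. The work lies in finding one with a clean circuit.

\section{Hilbert covers of lifted cones}\label{sec:covers}

\subsection{Four families}

The \emph{tension} of $y\in\R^V$ in a digraph $D=(V,E)$ is the vector $\partial y\in\R^E$ with $(\partial y)_{uv}=y_v-y_u$. We call $D$ \emph{rooted at $r$} if it contains both arcs $rv$ and $vr$ for every vertex $v\neq r$.

Suppose that $\ker A$ is the space of tensions of such a digraph. After setting $y_r=0$, the fibers of $A$ are the solution sets of the systems
$$\ell\leq y\leq \ell',\qquad y_u-y_v\leq w_{uv}.$$

\begin{theorem}\label{thm:cover}
For every row $c$, the lifted cone $C$ has a unimodular Hilbert cover in each of the following cases.
\begin{enumerate}[label=\arabic*.]
\item $A$ is not acyclic.
\item $A=\left[\begin{smallmatrix}B&\zero\\ I&I\end{smallmatrix}\right]$ is the Lawrence lifting of a totally unimodular matrix $B$.
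\item $A$ is the incidence matrix of a connected bipartite multigraph, with one row deleted.
\item $\ker A$ is the space of tensions of a rooted digraph.
\end{enumerate}
\end{theorem}

\begin{proof}[Sketch]
In Case~1, every point is pushed to a facet along a Hilbert basis element of height one. The other cases use Lemma~\ref{lem:criterion}. In Case~2, all circuits are rigid. In Case~3, a crossing edge with a shortest cycle has no chord, and it becomes clean after suitable exchanges of parallel edges. In Case~4, we prove that the edges with rigid circuits already connect all the vertices of $P(b)$.
\end{proof}

Rigid circuits correspond to the indispensable binomials of toric algebra. That Lawrence liftings have only such circuits, and that chordless cycles play this role in bipartite graphs, is classical~\cite{Sturmfels,OH}. We reprove what we need.

\subsection{The matrix $R_{10}$}

Let
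$$N=\left[\begin{array}{rrrrr}
-1&1&0&0&1\\
1&-1&1&0&0\\
0&1&-1&1&0\\
0&0&1&-1&1\\
1&0&0&1&-1
\end{array}\right].$$
The matrix $[\,I\ N\,]$ is totally unimodular and represents $R_{10}$, see~\cite[Chapter~19]{Schrijver}.

\begin{theorem}\label{thm:r10}
The columns of
$$\hat A=\begin{bmatrix}I&N\\ \zero^\top&\one^\top\end{bmatrix}$$
form the Hilbert basis of their cone. Every nonnegative integer representation of the point $(4,4,4,4,4,9)$ uses at least seven of them.
\end{theorem}

The unimodular map $(b,t)\mapsto(t,\,b+t\one)$ sends the first five columns to unit vectors. It sends the other five to the vectors $(1,v)$, where $v$ runs over the cyclic shifts of $(0,2,1,1,2)$. These are the ten generators of the cone of~\cite{BG}, and our point becomes the point $(9,13,13,13,13,13)$ of~\cite{BGHMW}. So the failure of the integer Carath\'eodory property is theirs. What we add is its description through $R_{10}$, and the proof that follows from it.

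\subsection{A question and a connection with total equimodularity}

A linear change of coordinates turns $[\,I\ N\,]$ into the incidence matrix of $K_5$. The last row then counts the edges of the pentagram.

The edge-vertex incidence matrix of a graph is totally equimodular. Hence, within the lattice generated by the edges, a totally equimodular configuration with one more $0,\!1$ coordinate can fail the integer Carath\'eodory property. The base of this configuration is the second hypersimplex, whose triangulation is used for thin te-interlaces in~\cite{CGV}.

Theorems~\ref{thm:cover} and~\ref{thm:r10} suggest the following.

\begin{question}
If the matroid of $A$ has no $R_{10}$ minor, does every lifted cone over $A$ have a unimodular Hilbert cover?
\end{question}

We do not know the answer even for planar networks.

\section{Proofs of the results of Section~\ref{sec:hb}}\label{sec:proofs-hb}

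In this section, $A$ is acyclic.

\subsection{Subdividing a simplicial cone}

\begin{lemma}\label{lem:simplex}
Let $B\subseteq E$ index $n+1$ linearly independent lifted columns, and let $g$ be the circuit of $A$ supported in $B$. Then $\cone(\hat a^e\colon e\in B)$ is a union of unimodular cones whose generators are lifted columns indexed by $B$ or inner points of $g$.
\end{lemma}

\begin{proof}
The columns of $A$ indexed by $B$ have rank $n$, so $g$ is unique. We have $q=cg\geq1$ because the lifted columns are independent.

Let $x=\sum_{e\in B}\lambda_e\hat a^e$ with $\lambda\geq\zero$. Choose $i\in K^+$ minimizing $\lambda$ on $K^+$, and $k\in K^-$ minimizing $\lambda$ on $K^-$. Then
$$x=\lambda_iu_q+\lambda_ku_0+x',\qquad x'\in\cone(\hat a^e\colon e\in B\setminus\{i,k\}).$$
The vector $\lambda_iu_q+\lambda_ku_0$ lies in $\cone(u_j,u_{j+1})$ for some $0\leq j<q$. Hence $x$ is in the cone generated by
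$$U=\{\hat a^e\colon e\in B\setminus\{i,k\}\}\cup\{u_j,u_{j+1}\}.$$

By total unimodularity, the columns $a^e$ with $e\in B\setminus\{i\}$ form a basis of $\Z^n$. They still do when $a^k$ is replaced by $b(g)=a^k+\sum_{e\in K^-\setminus\{k\}}a^e$. Since $u_{j+1}-u_j=(\zero,1)$, the set $U$ is a basis of $\Z^{n+1}$.

If $j=0$, replace $u_0$ by $\hat a^k$. The difference $u_0-\hat a^k$ is a sum of other elements of $U$, so we keep a basis and its cone can only grow. Likewise, if $j+1=q$, replace $u_q$ by $\hat a^i$. The resulting cone contains $x$, lies in $\cone(\hat a^e\colon e\in B)$, and has generators of the required form.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hb}}

By Carath\'eodory's theorem and Lemma~\ref{lem:simplex}, $C$ is a union of unimodular cones generated by lifted columns and inner points. An element of $\mathcal H(C)$ is a nonnegative integer combination of the generators of one of these cones, so it is one of them. This proves the first part.

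Now let $g$ be rigid. Suppose that an inner point $u_j$ is the sum of two nonzero integer points $\hat A\mu$ and $\hat A\nu$, with $\mu,\nu\geq\zero$ real.

The fibers of $A\mu$ and $A\nu$ contain integer points $\mu'$ and $\nu'$. These are nonzero because $A$ is acyclic. By rigidity, $\mu'+\nu'$ is $\chi^{K^+}$ or $\chi^{K^-}$. Say it is $\chi^{K^+}$, the other case being symmetric.

The point $\mu+\nu'$ belongs to $P(b(g))$ and has a coordinate at least $1$ in $K^+$. By rigidity it equals $\chi^{K^+}$, and so $\mu=\mu'$. In the same way $\nu=\nu'$. Therefore $u_j=\hat A\chi^{K^+}=u_q$, a contradiction.\qed

\subsection{Proof of Lemma~\ref{lem:criterion}}

Let $(b,t)\in C$ be generic, and let $B$ be the support of a crossing edge with a clean circuit $g$. This edge contains a point of cost $t$, so $(b,t)\in\cone(\hat a^e\colon e\in B)$. Moreover $cg\neq0$, so these $n+1$ lifted columns are independent. By Lemma~\ref{lem:simplex}, $(b,t)$ lies in a unimodular cone generated by elements of $\mathcal H(C)$.

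There are finitely many such cones, and they are closed. The nongeneric points lie in finitely many hyperplanes. Hence these cones cover $C$.\qed

\section{Proofs of the results of Section~\ref{sec:covers}}\label{sec:proofs-covers}

\subsection{Case 1: matrices that are not acyclic}

Let $\lambda\in P(\zero)$ be nonzero. Since $C$ is pointed, $c\lambda\neq0$. After possibly replacing $c$ by $-c$, the vector $a=(\zero,1)$ belongs to $C$.

Let $x\in C$, and write $x=x'+\theta a$ with $x'\in C$ and $\theta\geq0$ maximal. Then $x'$ lies on a facet $F=C\cap\ker\sigma$, where $\sigma$ is nonnegative on $C$ and $\sigma(a)=1$.

Forgetting the last coordinate is injective on $\ker\sigma$. So any $n$ independent lifted columns in $F$ project to a basis of $\Z^n$. They thus form a basis of $\Z^{n+1}\cap\ker\sigma$, which $a$ completes to a basis of $\Z^{n+1}$. In particular, $\sigma$ is integer valued on $\Z^{n+1}$.

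Write $a$ as a sum of elements of $\mathcal H(C)$. Exactly one summand $h$ has $\sigma(h)=1$, and the others lie in $F$. Hence
$$x-\theta h=x'+\theta(a-h)\in F.$$
This point is in the cone of $n$ independent lifted columns spanning extreme rays of $F$. These columns are primitive, so they belong to $\mathcal H(C)$. Together with $h$, they generate a unimodular cone containing $x$.\qed

\subsection{Case 2: Lawrence liftings}

The sum of the coordinates of the second block of rows equals $1$ on every column. It is therefore a positive integer on every nonzero integer point of $C$. So $A$ is acyclic and all lifted columns are in $\mathcal H(C)$.

A circuit of $A$ has the form $g=(h,-h)$, where $h$ is a circuit of $B$. The points of $P(b(g))$ are of the form $(\lambda,|h|-\lambda)$ with $\zero\leq\lambda\leq|h|$. Two such vectors $\lambda$ differ by an element of $\ker B$ supported in $\supp(h)$, that is, by a multiple of $h$. Thus $g$ is rigid. We conclude by Theorem~\ref{thm:hb} and Lemma~\ref{lem:criterion}.\qed

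\subsection{Case 3: bipartite multigraphs}

Call \emph{degree} the sum of the coordinates over the color class that does not contain the deleted vertex. Every column has degree one. So $A$ is acyclic, and all integer points of $C$ of degree one are in $\mathcal H(C)$.

The circuits are the cycles of the multigraph, with alternating signs. Two parallel edges form a cycle of length two.

Let $(b,t)$ be generic. If a crossing edge of $P(b)$ has a cycle of length two, its inner points have degree one and we are done. So assume that none does. Choose a crossing edge whose cycle $K$ is shortest, and let $B$ be its support.

\medskip\noindent\emph{The cycle $K$ has no chord.}
Suppose that $f$ joins two nonconsecutive vertices of $K$. Then $f\notin B$, and the points of $P(b)$ supported in $B\cup\{f\}$ form a polygon. No vertex of this polygon has cost $t$, so it has a second crossing edge.

The support of this second edge contains $f$ and has a single cycle. That cycle is not $K$, since $K\cup\{f\}$ contains several cycles. It is therefore one of the two other cycles of $K\cup\{f\}$. Both are shorter than $K$, a contradiction.

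\medskip\noindent\emph{Choosing among parallel edges.}
Let $\lambda^+$ and $\lambda^-$ be the ends of our crossing edge, with $c\lambda^+>t>c\lambda^-$. Then $\lambda^+-\lambda^-$ is a positive multiple of $g=\chi^{K^+}-\chi^{K^-}$.

In both $\lambda^+$ and $\lambda^-$, transfer the weight of each edge of $K^+$ to a cheapest edge parallel to it. Transfer the weight of each edge of $K^-$ to a most expensive edge parallel to it. Each nontrivial transfer is a move along an edge of $P(b)$ whose cycle has length two, so it does not cross $t$. The two resulting vertices are therefore again the ends of a crossing edge, in the same order.

We may thus assume that the edges of $K^+$ are cheapest, and those of $K^-$ most expensive, in their parallel classes.

\medskip\noindent\emph{The circuit $g$ is clean.}
Suppose that an inner point $(b(g),s)$ is a sum $(b',s')+(b'',s'')$ of two nonzero integer points of $C$. Pick integer points of $P(b')$ and $P(b'')$. Together they form a perfect matching of the vertex set of $K$. As $K$ has no chord, this matching is $K^+$ or $K^-$, up to parallel edges.

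Each of the two parts covers a proper subset of the vertices of $K$. Up to parallel edges, such a subset induces a union of paths, which has at most one fractional perfect matching. Hence every point of $P(b')$ puts total weight one on each parallel class used by the first part, and no weight elsewhere. The same holds for $P(b'')$ and the second part.

If the matching is $K^+$, this gives $s=s'+s''\geq c(K^+)$. If it is $K^-$, this gives $s\leq c(K^-)$. Both contradict $c(K^-)<s<c(K^+)$. So $g$ is clean, and Lemma~\ref{lem:criterion} applies.\qed

\begin{proof}[Proof of Corollary~\ref{cor:matchings}]
We may identify one vertex from each component, all taken in the same color class, without changing the fibers or the cycles. So assume that $G$ is connected. If $c$ is in the row space of the incidence matrix, then the cost is constant on each fiber and any vertex will do.

Otherwise, the minimum and maximum costs on a nonempty integer fiber are attained at integer points. By hypothesis, every integer point of $C$ is then a sum of lifted columns. So $\mathcal H(C)$ consists of lifted columns. By Case~3, every integer point of $C$ is a nonnegative integer combination of independent lifted columns. The corresponding edges contain at most one cycle.
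\end{proof}

\subsection{Case 4: difference constraints}

Let $D=(V,E)$ be a strongly connected digraph, $r\in V$, and $w\in\R^E$. Consider the polytope
$$Q(D,w)=\{y\in\R^V\colon y_r=0,\ w+\partial y\geq\zero\}.$$
Call it \emph{nondegenerate} if it is nonempty and, at each of its points, the tight arcs form a forest when orientations are ignored.

In that case, the arcs tight along an edge of $Q(D,w)$ form a spanning forest with two components. The \emph{side} of the edge is the vertex set $S$ of the component avoiding $r$. The edge is parallel to $\chi^S$. We call the edge \emph{strong} if $D[S]$ is strongly connected.

\begin{lemma}\label{lem:pivot}
If $Q(D,w)$ is nondegenerate, then any two of its vertices are joined by a path of strong edges.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|\leq2$ being immediate. Write $Q=Q(D,w)$.

First consider an edge with side $S\neq V\setminus\{r\}$, and let $R=V\setminus S$. The arcs inside $R$ that are tight along this edge form a spanning tree of $R$. The face of $Q$ on which this tree is tight is a nondegenerate polytope $Q(D/R,w')$. Here $D/R$ is obtained by shrinking $R$ to the root, and it has fewer vertices than $D$. By induction, the two ends of our edge are joined by strong edges of this face. Their sides are subsets of $S$, so they are strong in $Q$ too.

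The remaining edges have side $V\setminus\{r\}$. If $D-r$ is strongly connected, they are strong and we are done. Otherwise, it suffices to show that the graph of $Q$ stays connected when these edges are removed.

Since $D-r$ is not strongly connected, there is a nonempty set $X\subsetneq V\setminus\{r\}$ that no arc of $D-r$ leaves. Choose $\varphi\in\R^{V\setminus\{r\}}$ such that
$$\varphi(V\setminus\{r\})=0,\qquad \varphi(X)>0,\qquad \varphi(S)\neq0\ \text{ for all }\emptyset\neq S\subsetneq V\setminus\{r\}.$$
The edges of $Q$ on which $\varphi$ is constant are exactly those with side $V\setminus\{r\}$.

None of these edges maximizes $\varphi$. Indeed, at a relative interior point $y$ of such an edge, all tight arcs belong to $D-r$. On these arcs $\partial\chi^X\geq0$. So $y+\varepsilon\chi^X\in Q$ for small $\varepsilon>0$, and $\varphi$ is larger there.

Hence $\varphi$ has a unique maximizer on $Q$. Every vertex is joined to it by a path along which $\varphi$ strictly increases, and such a path avoids the removed edges.
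\end{proof}

We now prove Case~4. Let $\ker A$ be the space of tensions of a digraph $D$ rooted at $r$. Then $D$ is strongly connected, so its only nonnegative tension is $\zero$, and $A$ is acyclic.

Deleting a column of $A$ amounts to contracting an arc of $D$, and a contraction of a rooted digraph is rooted. We may therefore keep just one lifted column on each extreme ray of $C$. Each $a^e$ is a nonzero $0,\!\pm1$ vector, so these lifted columns are primitive and belong to $\mathcal H(C)$.

Let $(b,t)\in C$ be generic, and let $w\in P(b)$. The map $y\mapsto w+\partial y$ identifies $Q(D,w)$ with $P(b)$. We claim that $Q(D,w)$ is nondegenerate.

Suppose that some $\lambda\in P(b)$ vanishes on a cycle of $D$. The signed characteristic vector of this cycle is orthogonal to all tensions, so it lies in the row space of $A$. This gives a nonzero linear form on $\R^n$ that vanishes on all the columns in $\supp(\lambda)$. That contradicts the genericity of $b$, and proves the claim.

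The polytope $P(b)$ has vertices of cost less than $t$ and vertices of cost greater than $t$. By Lemma~\ref{lem:pivot}, some strong edge crosses $t$. Let $S$ be its side. Its circuit is $g=\pm\partial\chi^S$.

The digraph $D[S]$ is strongly connected. So is $D[V\setminus S]$, because it contains $r$ and $D$ is rooted at $r$.

A point of $P(b(g))$ has the form $\chi^{K^-}+\partial y$. The vector $\chi^{K^-}$ vanishes on the arcs inside $S$ and on those inside $V\setminus S$, so $\partial y\geq0$ on these arcs. By strong connectivity, $y$ is constant on $S$ and constant on $V\setminus S$. Thus $\partial y$ is a multiple of $g$, and $g$ is rigid.

By Theorem~\ref{thm:hb}, $g$ is clean, and Lemma~\ref{lem:criterion} applies. This completes the proof of Theorem~\ref{thm:cover}.\qed

\subsection{Proof of Theorem~\ref{thm:r10}}

Indices are taken modulo $5$. Each column of $A=[\,I\ N\,]$ has coordinate sum one. So $A$ is acyclic and the ten lifted columns belong to $\mathcal H(C)$.

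\medskip\noindent\emph{The Hilbert basis.}
The invertible linear map $e_i\mapsto e_i+e_{i+1}$ sends the $i$-th column of $I$ to $e_i+e_{i+1}$, and the $j$-th column of $N$ to $e_{j-1}+e_{j+2}$. The columns of $A$ thus correspond to the edges of $K_5$. The edges of the pentagon have cost $0$ and those of the pentagram have cost $1$.

On any four vertices, the three perfect matchings have costs $0$, $1$, and $2$. By symmetry, it suffices to check this on $\{1,2,3,4\}$, for the matchings $\{12,34\}$, $\{14,23\}$, and $\{13,24\}$.

The circuits are the cycles of length four and the pairs of triangles sharing exactly one vertex. An inner point of a cycle of length four is the sum of the two lifted columns of the third perfect matching.

For two triangles $vxx'$ and $vzz'$, the two halves of the circuit are the ends of the sequence
$$\{vx,vx',zz'\},\qquad\{vx,vz,x'z'\},\qquad\{vz,vz',xx'\}.$$
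Consecutive sets differ by an exchange of perfect matchings on four vertices. Hence every integer between the costs of the two ends is the cost of three edges with the same vertex degrees. Every inner point is therefore a sum of three lifted columns.

No inner point belongs to $\mathcal H(C)$, so by Theorem~\ref{thm:hb} the ten lifted columns form the Hilbert basis.

\medskip\noindent\emph{Seven columns are needed.}
A representation of $(4\cdot\one,9)$ is a pair $\lambda,\mu\in\Z^5_{\geq0}$ with $\lambda+N\mu=4\cdot\one$ and $\sum_i\mu_i=9$. One exists, namely $\mu=(3,3,3,0,0)$ and $\lambda=(4,1,4,1,1)$.

The matrix $N^{-1}$ is circulant with first row $(-1,0,1,1,0)$. Every representation thus satisfies
$$\lambda_i=4+\mu_i-\mu_{i-1}-\mu_{i+1},\qquad \mu_i=4+\lambda_i-\lambda_{i-2}-\lambda_{i+2},\qquad\sum_i\lambda_i=11.$$

If $\supp(\mu)\subseteq\{i,i+1\}$, then $\lambda_{i-1},\lambda_{i+2}\geq0$ give $\mu_i,\mu_{i+1}\leq4$. If $\supp(\mu)\subseteq\{i-1,i+1\}$, then $\lambda_i\geq0$ gives $\mu_{i-1}+\mu_{i+1}\leq4$. Both contradict $\sum_i\mu_i=9$, so $|\supp(\mu)|\geq3$. The same argument, with indices in steps of two, gives $|\supp(\lambda)|\geq3$.

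It remains to show that $|\supp(\mu)|=3$ forces $|\supp(\lambda)|\geq4$. Up to rotation, $\supp(\mu)$ is $\{0,1,3\}$ or $\{0,1,2\}$.

In the first case, $\lambda_2,\lambda_4\geq0$ give $\mu_1+\mu_3\leq4$ and $\mu_0+\mu_3\leq4$. This is impossible.

In the second case,
$$\lambda=(4+\mu_0-\mu_1,\ \ 2\mu_1-5,\ \ 4+\mu_2-\mu_1,\ \ 4-\mu_2,\ \ 4-\mu_0).$$
So $\lambda_1\neq0$ and $\mu_1\geq3$. The latter excludes $\lambda_3=\lambda_4=0$.

If $\lambda_0=0$, then $(\mu_0,\mu_1,\mu_2)$ is $(1,5,3)$ or $(2,6,1)$. The first gives $\lambda=(0,5,2,1,3)$, and the second gives $\lambda_2<0$. The case $\lambda_2=0$ is symmetric.

Hence $\lambda$ has at most one zero coordinate, and every representation uses at least seven columns.\qed

\end{document}
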